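\documentclass[draftcls,onecolumn,romanappendices]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Er}{E_{\mathrm{r}}}
\newcommand{\Es}{E_{\mathrm{s}}}
\newcommand{\Emc}{E_{\mathrm{mc}}}

\begin{document}

\title{A Short Proof of the Multi-Class\\ Source-Channel Coding Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the error exponent found by Bocharova \emph{et al.} for multi-class source-channel coding. One application of the inequality of arithmetic and geometric means shows that, on average over random codes, $N$ competing classes of messages do no worse than if each class were decoded alone in a codebook $N$ times larger. Gallager's bound for a single channel code and a counting argument then give the exponent, through an explicit bound that holds at every block length. The proof needs neither an analysis of errors between classes nor a large-deviations theorem.
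\end{abstract}

\section{Introduction}\label{sec:intro}

Separate source and channel codes suffice to drive the error probability to zero when the source entropy per channel use is below capacity~\cite{Shannon48}, but in general they do not give the fastest decay. Exponents for joint coding were derived by Gallager~\cite[Prob.~5.16]{Gall68} and Csisz\'ar~\cite{Csis80}, and the gain over separation can be as large as a factor of two~\cite{Zhong06}. Bocharova \emph{et al.}~\cite{Boch16} showed how to approach the joint exponent with ordinary channel codes. Their scheme groups the source messages into classes by probability, gives each class its own code and maximum likelihood (ML) decoder, and chooses among the decoder outputs by a maximum \emph{a posteriori} (MAP) rule. Their main result~\cite[Th.~1]{Boch16} is an achievable exponent for this scheme.

The difficulty in the analysis is that codewords with different distributions and different priors compete at the receiver. Csisz\'ar~\cite{Csis80} handled such competition with a packing lemma and a decoder based on mutual information. For MAP decoding, Tauste Campo \emph{et al.}~\cite[Th.~1]{tauste14} used the random-coding union bound and a Chernoff-type estimate for each pair of classes. The proof in~\cite{Boch16} splits the error event into three parts and invokes that theorem for one of them. It then evaluates a source function for each class by the G\"artner-Ellis theorem, identifies the class rates by an exchange of limits, and checks that errors between classes do not dominate. More recent work treats expurgation with classes~\cite{Moeini25} and one-shot bounds with message-dependent codeword distributions~\cite{Elkayam26}, in both cases for decoders that rank all messages by one metric.

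In this paper, we work with the probability of \emph{correct} decoding. For each channel output, its contribution is at least a maximum of $N$ independent random variables, one per class. The expected maximum can be compared with the expected maxima of $N$ independent copies of each variable. Since $N$ copies of a random code form one random code $N$ times as large, this reduces the problem to ordinary channel coding. On the source side, it is enough to observe that every message in a class is less probable than all the messages in the next one.

The inequality for maxima is not new. It is the lower bound in Hamza \emph{et al.}~\cite[Th.~1]{Hamza09}, whose one-line proof we reproduce, and it also follows from an earlier result of Sen~\cite{Sen70}. Our source estimate is the classical one~\cite{Jel68}, written in terms of ranks as in Ar{\i}kan's work on guessing~\cite{Arikan96}. The closest precedent we know for the form of the reduction is due to Shkel, Tan and Draper~\cite[Sec.~III]{shkel15}. In their bounds for unequal message protection, a class of $M_i$ messages behaves as a code of size $M_i/\lambda_i$, with $\sum_i\lambda_i=1$. Their dependence-testing bound of this form uses a threshold decoder and requires all classes to induce the same output distribution. To our knowledge, the reduction given here, which has no such restriction and applies to the decoder of~\cite{Boch16}, has not appeared before.

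Section~\ref{sec:model} recalls the scheme. Section~\ref{sec:analysis} proves the reduction and states the theorem, and Section~\ref{sec:conclusion} contains some final remarks. The Appendix completes the proof.

\section{System Model and Coding Scheme}\label{sec:model}

The setting is that of~\cite{Boch16}. A memoryless source with distribution $P$ on a finite alphabet $\Vc$ emits a message $\bv\in\Vc^k$ with probability $P^k(\bv)$. We take $P(v)>0$ for every $v$, and write $H(\cdot)$ for entropy. The message is mapped to a codeword $\bx(\bv)$ of length $n$ and sent over a discrete memoryless channel with law $W^n(\by|\bx)$. For continuous outputs, sums over $\by$ are to be read as integrals. Logarithms are natural, and $t\triangleq k/n$ is held fixed when $k$ grows. The error probability is $\epsilon_n\triangleq\Pr\{\hat{\bV}\neq\bV\}$, and a sequence of codes achieves the exponent $E>0$ if $\epsilon_n\leq e^{-nE+o(n)}$.

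Thresholds $0=\gamma_0\leq\gamma_1\leq\cdots\leq\gamma_{N+1}=1$ divide the messages into the classes
\begin{equation}\label{eqn:classes}
\Ac_i\triangleq\bigl\{\bv : \gamma_i^k<P^k(\bv)\leq\gamma_{i+1}^k\bigr\},\qquad i=0,\ldots,N,
\end{equation}
whose rates are
\begin{equation}\label{eqn:rates}
R_i\triangleq\frac1n\log|\Ac_i|.
\end{equation}
An empty class is given rate $0$ and is ignored by the decoder. We also set $R_{N+1}\triangleq0$. The thresholds and their number $N=N_k\geq1$ may depend on $k$, with $\log N_k=o(k)$.

The messages in $\Ac_0$ share one codeword and are never decoded. Every other class has a code $\Cc_i=(\bx(\bv))_{\bv\in\Ac_i}$. With $q(\bv,\by)\triangleq P^k(\bv)W^n(\by|\bx(\bv))$, the receiver computes
\begin{equation}\label{eqn:decoder}
\hat\bv_i=\arg\max_{\bv\in\Ac_i}W^n\bigl(\by|\bx(\bv)\bigr),\quad i=1,\ldots,N,
\qquad\text{and then}\qquad
\hat\bv=\arg\max_{\bv\in\{\hat\bv_1,\ldots,\hat\bv_N\}}q(\bv,\by).
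\end{equation}
Ties may be broken by any rule in both stages.

\section{Error Exponent Analysis}\label{sec:analysis}

Fix input distributions $Q_1,\ldots,Q_N$ and draw all codewords independently, those of $\Cc_i$ from the product distribution $Q_i^n$. Let $\bar\epsilon_n$ be the average of $\epsilon_n$ over this ensemble.

We say that an entry of a list of codewords \emph{wins} at $\by$ if its likelihood $W^n(\by|\cdot)$ is strictly larger than that of every other entry. For a list $\bX_1,\ldots,\bX_M$ drawn independently from $Q_i^n$, define $p_i(M)$ by
\begin{equation}\label{eqn:pM}
1-p_i(M)=\sum_{\by}\Ex\bigl[W^n(\by|\bX_1)\,\mathbf{1}\{\bX_1\text{ wins at }\by\}\bigr].
\end{equation}
Thus $p_i(M)$ is the usual random-coding error probability for $M$ codewords under ML decoding, with ties counted as errors. The following lemma is the main step of the proof.

\begin{lemma}\label{lem:reduction}
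For any partition $\Ac_0,\ldots,\Ac_N$ of the messages, the decoder \eqref{eqn:decoder} satisfies
\begin{equation}\label{eqn:reduction}
\bar\epsilon_n\leq P^k(\Ac_0)+\sum_{i=1}^N P^k(\Ac_i)\,p_i\bigl(N|\Ac_i|\bigr),
\end{equation}
where empty classes contribute zero.
\end{lemma}
\begin{IEEEproof}
Let $Z_i(\by)=q(\bv,\by)$ if the codeword of $\bv\in\Ac_i$ wins in $\Cc_i$ at $\by$, and let $Z_i(\by)=0$ if $\Cc_i$ has no winner. The first stage of the decoder finds every winner and the second stage maximizes $q$, so
\begin{equation}\label{eqn:correct}
1-\epsilon_n=\sum_{\by}q\bigl(\hat\bv(\by),\by\bigr)\geq\sum_{\by}\max_i Z_i(\by).
\end{equation}

Fix $\by$. The variables $Z_i(\by)$ are nonnegative and independent, since $Z_i(\by)$ depends only on $\Cc_i$. Let $F_i$ be their distribution functions. Take $N$ independent copies $(\bX_j(\bv))_{\bv\in\Ac_i}$, $j=1,\ldots,N$, of the random code $\Cc_i$, and let $Z_{i,j}(\by)$ be the corresponding copies of $Z_i(\by)$. The inequality of arithmetic and geometric means gives $\prod_iF_i\leq\frac1N\sum_iF_i^N$, and therefore
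\begin{equation}\label{eqn:amgm}
\Ex\Bigl[\max_iZ_i(\by)\Bigr]
=\int_0^\infty\Bigl(1-\prod_{i=1}^NF_i(u)\Bigr)du
\geq\frac1N\sum_{i=1}^N\int_0^\infty\bigl(1-F_i(u)^N\bigr)du
=\frac1N\sum_{i=1}^N\Ex\Bigl[\max_jZ_{i,j}(\by)\Bigr].
\end{equation}

Now pool the $N$ copies of $\Cc_i$ into one list of $N|\Ac_i|$ independent codewords. At most one entry wins in the pool, and that entry also wins in its own copy. Hence
\begin{equation}\label{eqn:pool}
\max_jZ_{i,j}(\by)\geq\sum_{j=1}^N\sum_{\bv\in\Ac_i}P^k(\bv)\,W^n\bigl(\by|\bX_j(\bv)\bigr)\,
\mathbf{1}\{\bX_j(\bv)\text{ wins in the pool at }\by\}.
\end{equation}
By \eqref{eqn:pM}, the expectation of the right-hand side, summed over $\by$, equals $NP^k(\Ac_i)\bigl(1-p_i(N|\Ac_i|)\bigr)$. Together with \eqref{eqn:correct} and \eqref{eqn:amgm}, this gives $1-\bar\epsilon_n\geq\sum_{i=1}^NP^k(\Ac_i)\bigl(1-p_i(N|\Ac_i|)\bigr)$, which is \eqref{eqn:reduction}.
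\end{IEEEproof}

To express \eqref{eqn:reduction} as an exponent, we need Gallager's functions
\begin{equation}
E_0(\rho,Q)\triangleq-\log\sum_y\Bigl(\sum_xQ(x)W(y|x)^{\frac1{1+\rho}}\Bigr)^{1+\rho},
\qquad
\Es(\rho)\triangleq(1+\rho)\log\sum_vP(v)^{\frac1{1+\rho}},
\end{equation}
and the channel and source exponents~\cite{Gall68,Jel68}
\begin{equation}
\Er(R,Q)\triangleq\max_{\rho\in[0,1]}\bigl\{E_0(\rho,Q)-\rho R\bigr\},
\qquad
e(R)\triangleq\sup_{\rho\geq0}\bigl\{\rho R-\Es(\rho)\bigr\}.
\end{equation}
Let $Q_0$ be a point mass, so that $\Er(R_0,Q_0)=0$ for any $R_0\geq0$. The exponent of~\cite[Th.~1]{Boch16} is
\begin{equation}\label{eqn:exponent}
\Emc\triangleq\min_{i=0,\ldots,N}\biggl\{\Er(R_i,Q_i)+t\,e\Bigl(\frac{R_{i+1}}{t}\Bigr)\biggr\}.
\end{equation}
Finally, for $\sigma\geq0$ we write $P_\sigma(v)\triangleq P(v)^\sigma/\sum_{\bar v}P(\bar v)^\sigma$ and
\begin{equation}\label{eqn:param}
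\gamma(\sigma)\triangleq\exp\Bigl(\sum_vP_\sigma(v)\log P(v)\Bigr),
\qquad
R(\sigma)\triangleq tH(P_\sigma).
\end{equation}

We can now state~\cite[Th.~1]{Boch16} in a finite-length form.

\begin{theorem}\label{thm:main}
Fix $k$, $n$, $N$ and the distributions $Q_1,\ldots,Q_N$.
\begin{enumerate}
\item For every partition \eqref{eqn:classes}, with rates \eqref{eqn:rates}, there are codes $\Cc_1,\ldots,\Cc_N$ for which the decoder \eqref{eqn:decoder} satisfies
\begin{equation}\label{eqn:main}
\epsilon_n\leq(N^2+1)\,e^{-n\Emc}.
\end{equation}
\item If instead $R_1,\ldots,R_N\geq0$ are prescribed, there are a partition \eqref{eqn:classes}, whose rates do not exceed these values, and codes for which \eqref{eqn:main} holds with $\Emc$ computed from the prescribed rates.
\end{enumerate}
In both cases the exponent $\liminf_{k\to\infty}\Emc$ is achieved, whether $N_k$ is bounded or tends to infinity. In particular, $\Emc$ is achievable for fixed $N$, rates and distributions. Moreover:
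\begin{enumerate}
\setcounter{enumi}{2}
\item Let $R_1,\ldots,R_N\in[0,t\log|\Vc|]$ give $\Emc>0$; for instance, let them maximize \eqref{eqn:exponent} when the maximum is positive. After redundant pairs $(R_i,Q_i)$ are discarded, which does not lower $\Emc$, the remaining rates satisfy
\begin{equation}\label{eqn:range}
t\log|\Vc|\geq R_1>\cdots>R_N>tH(P).
\end{equation}
The equations $R_i=R(\sigma_i)$ and $\gamma_i=\gamma(\sigma_i)$, with $\sigma_i\in[0,1]$, put these rates in one-to-one correspondence with thresholds that do not depend on $k$. The partitions with these thresholds have rates tending to $R_1,\ldots,R_N$ and achieve $\Emc$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

Parts 1) and 2) give the achievability claim of~\cite[Th.~1]{Boch16}, and part 3) is its claim about thresholds and maximizing rates. The interval $[0,t\log|\Vc|]$ contains every rate allowed by \eqref{eqn:rates}. Redundant pairs have to be mentioned because a maximizer can have entries that play no role. For example, suppose that $\Er(t\log|\Vc|,Q)\geq t\,e(\log|\Vc|)$ and that $Q_i=Q$ for $i\geq1$. Then $R_1=t\log|\Vc|$ gives the maximum whatever the other rates in the interval are.

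\subsection{Example}

For two classes, Lemma~\ref{lem:reduction} reads
\begin{equation}
\bar\epsilon_n\leq P^k(\Ac_0)+P^k(\Ac_1)\,p_1\bigl(2|\Ac_1|\bigr)+P^k(\Ac_2)\,p_2\bigl(2|\Ac_2|\bigr).
\end{equation}
Thus, for any $Q_1$ and $Q_2$, telling the two codes apart costs no more than adding one information bit to each of them.

The factor $N$ in \eqref{eqn:reduction} is the right one for general partitions. Suppose that the messages are equiprobable, that $\Ac_0$ is empty, and that the other classes have the same size and the same input distribution. Then \eqref{eqn:decoder} is the ML decoder of one random code with $N|\Ac_1|$ codewords, and \eqref{eqn:reduction} is an equality apart from the treatment of ties.

\section{Concluding Remarks}\label{sec:conclusion}

We have derived the multi-class exponent from a comparison with ordinary random channel codes. The comparison uses only that the codewords are independent, and identically distributed within each class. It therefore holds for sources and channels with memory, and for constant-composition or cost-constrained codewords. In each of these cases, any upper bound on $p_i(M)$ can be inserted in \eqref{eqn:reduction}.

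\appendix[Proof of Theorem~\ref{thm:main}]

We first state two properties of the partition. Parts 1) and 2) of the theorem use only the first.

\subsection{Properties of the Partition}

Define the rank of a message as $r(\bv)\triangleq\bigl|\{\bar\bv:P^k(\bar\bv)\geq P^k(\bv)\}\bigr|$. Note that $r(\bv)\geq1$.

\begin{lemma}\label{lem:source}
If $r(\bv)\geq e^{nR}$ for every $\bv$ in a set $\Ac$, then $P^k(\Ac)\leq e^{-nt\,e(R/t)}$.
\end{lemma}
\begin{IEEEproof}
Let $\rho\geq0$, $s=\frac1{1+\rho}$ and $S=\sum_{\bar\bv}P^k(\bar\bv)^s$. For $\bv\in\Ac$, at least $e^{nR}$ terms of $S$ are no smaller than $P^k(\bv)^s$, so $P^k(\bv)^s\leq Se^{-nR}$. Hence
\begin{equation}
P^k(\Ac)=\sum_{\bv\in\Ac}P^k(\bv)^s\bigl(P^k(\bv)^s\bigr)^\rho
\leq S^{1+\rho}e^{-n\rho R}=e^{-nt(\rho R/t-\Es(\rho))}.
\end{equation}
Optimizing over $\rho$ gives the result.
\end{IEEEproof}

\begin{lemma}\label{lem:thresholds}
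Let $P$ be nonuniform. The functions $\gamma(\sigma)$ and $R(\sigma)$ in \eqref{eqn:param} are continuous on $\sigma\geq0$. The first is strictly increasing and the second is strictly decreasing, with $R(0)=t\log|\Vc|$ and $R(1)=tH(P)$. If $\gamma_i=\gamma(\sigma)$ and $\gamma_{i+1}>\gamma_i$ do not depend on $k$, then
\begin{equation}
\lim_{k\to\infty}\frac1n\log|\Ac_i|=R(\sigma).
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Subsection~\ref{apx:thresholds} of this appendix.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use Gallager's bound~\cite[Sec.~5.6]{Gall68},
\begin{equation}\label{eqn:gallager}
p_i(M)\leq M^\rho e^{-nE_0(\rho,Q_i)},\qquad\rho\in[0,1],
\end{equation}
whose proof we recall for completeness. Let $s=\frac1{1+\rho}$ and $g(\by)=\Ex[W^n(\by|\bX_1)^s]$. Given $\bX_1$ and $\by$, the probability that $\bX_1$ does not win is at most $\bigl(Mg(\by)/W^n(\by|\bX_1)^s\bigr)^\rho$, by the union bound, Markov's inequality and $\min\{1,a\}\leq a^\rho$. Since $1-s\rho=s$, averaging gives $p_i(M)\leq M^\rho\sum_{\by}g(\by)^{1+\rho}$, which is \eqref{eqn:gallager}.

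Suppose that a partition and numbers $R_i$ satisfy
\begin{equation}\label{eqn:conditions}
|\Ac_i|\leq e^{nR_i}\quad(1\leq i\leq N),
\qquad
r(\bv)\geq e^{nR_{i+1}}\quad(\bv\in\Ac_i,\ 0\leq i\leq N).
\end{equation}
The first condition, \eqref{eqn:gallager} and $N^\rho\leq N$ give $p_i(N|\Ac_i|)\leq Ne^{-n\Er(R_i,Q_i)}$. The second condition and Lemma~\ref{lem:source} give $P^k(\Ac_i)\leq e^{-nt\,e(R_{i+1}/t)}$. Lemma~\ref{lem:reduction} then yields
\begin{equation}
\bar\epsilon_n\leq e^{-nt\,e(R_1/t)}+N\sum_{i=1}^Ne^{-n(\Er(R_i,Q_i)+t\,e(R_{i+1}/t))}\leq(N^2+1)\,e^{-n\Emc},
\end{equation}
and some choice of codes is at least as good as the average. For parts 1) and 2), it remains to check \eqref{eqn:conditions}.

\emph{Part 1):} The first condition holds by \eqref{eqn:rates}. The second is trivial if $R_{i+1}=0$. Otherwise $\Ac_{i+1}$ has $e^{nR_{i+1}}$ messages, and each is more probable than any $\bv\in\Ac_i$.

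\emph{Part 2):} Put $\bv$ in the class with the largest index $i\geq1$ for which $r(\bv)\leq e^{nR_i}$, or in $\Ac_0$ if there is no such index. This index is a nondecreasing function of $P^k(\bv)$, so the partition has the form \eqref{eqn:classes}. The second condition holds by the maximality of $i$, and trivially for $i=N$. The first holds because the least probable message of a nonempty class $\Ac_i$ has rank at least $|\Ac_i|$.

The statement on exponents follows from \eqref{eqn:main}, since $\log(N_k^2+1)=o(n)$.

\emph{Part 3):} The function $e(R)$ is nonnegative and nondecreasing. It vanishes for $R\leq H(P)$, because $\Es(\rho)\geq\rho H(P)$ by Jensen's inequality. Call the pair $(R_i,Q_i)$, $i\geq1$, redundant if $R_i\leq\max\{R_{i+1},tH(P)\}$, in which case $e(R_i/t)\leq e(R_{i+1}/t)$. Discarding it removes the $i$-th term of \eqref{eqn:exponent} and replaces $e(R_i/t)$ by $e(R_{i+1}/t)$ in the preceding term, so $\Emc$ does not decrease. We renumber and repeat until no pair is redundant. At every step $t\,e(R_1/t)\geq\Emc>0$, so $R_1>tH(P)$. Hence at least one pair survives, and \eqref{eqn:range} holds. In particular, $P$ is nonuniform.

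By Lemma~\ref{lem:thresholds}, each remaining rate equals $R(\sigma_i)$ for exactly one $\sigma_i\in[0,1]$, and $\sigma_i$ and $\gamma_i=\gamma(\sigma_i)$ determine each other. We have $\gamma_1<\cdots<\gamma_N<1$, so the same lemma shows that the rates of the resulting classes tend to $R_1,\ldots,R_N$. Both $\Er(\cdot,Q)$ and $e(\cdot)$ are suprema of affine functions, so \eqref{eqn:exponent} is lower semicontinuous in the rates. By part 1), these partitions therefore achieve $\Emc$. \hfill\IEEEQED

\subsection{Proof of Lemma~\ref{lem:thresholds}}\label{apx:thresholds}

Let $\psi(\sigma)=\log\sum_vP(v)^\sigma$. Under $P_\sigma$, the variable $\log P(V)$ has mean $\psi'(\sigma)=\log\gamma(\sigma)$ and variance $\psi''(\sigma)>0$. The entropy $H(P_\sigma)=\psi(\sigma)-\sigma\psi'(\sigma)$ has derivative $-\sigma\psi''(\sigma)$. This proves continuity and monotonicity, and the values at $\sigma=0$ and $\sigma=1$ are immediate. For $\sigma=\frac1{1+\rho}$ the same formula gives $R(\sigma)=t\Es'(\rho)$, which is the parametrization used in~\cite{Boch16}.

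Let $D(\bv)=\log P^k(\bv)-k\log\gamma(\sigma)$, so that
\begin{equation}\label{eqn:tilt}
P_\sigma^k(\bv)=e^{\sigma D(\bv)-kH(P_\sigma)}.
\end{equation}
We have $D>0$ on $\Ac_i$, and $P_\sigma^k(\Ac_i)\leq1$, so $|\Ac_i|\leq e^{kH(P_\sigma)}$. Conversely, $\Ac_i$ contains $\Bc=\{\bv:0<D(\bv)\leq\sqrt k\}$ for large $k$, because $\gamma_{i+1}>\gamma_i$. By the central limit theorem, $P_\sigma^k(\Bc)$ has a positive limit, and \eqref{eqn:tilt} gives $|\Bc|\geq P_\sigma^k(\Bc)\,e^{kH(P_\sigma)-\sigma\sqrt k}$. Hence $\frac1n\log|\Ac_i|\to tH(P_\sigma)$. \hfill\IEEEQED

\end{document}
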